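\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Strong factorization after logarithmic blowup]{Strong factorization for manifolds with corners \\ after logarithmic blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every log smooth positive log differentiable space $X$ a manifold with corners $\wh{X}$ and a proper smooth map $\wh{X} \to X$ which is a diffeomorphism on interiors. This resolution is functorial for all morphisms. We prove that it turns every log modification, in every dimension, into a canonical sequence of ordinary blowups with smooth centers. It follows that two log birational manifolds with corners have a common iterated ordinary blowup once each boundary coordinate $x$ is replaced by $1/\log(1/x)$. The same functor makes every equidimensional log smooth map semistable.
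\end{abstract}

\maketitle

\section*{Introduction}

A manifold with corners can be blown up in two ways. An \emph{ordinary} blowup introduces polar coordinates around a submanifold. The \emph{generalized} blowups of Kottke and Melrose \cite{KM} start instead from an arbitrary smooth subdivision of the cones attached to the corners. Gillam and Molcho \cite{GM} placed the second construction in logarithmic geometry and used it to resolve the singularities of log smooth differentiable spaces; see also \cite{Joyce, Kot1}. We call maps arising from subdivisions \emph{modifications}. A fibered product of manifolds with corners usually has many resolutions of this kind, and one would like to be able to pass between them using ordinary blowups alone.

This is the differentiable form of the factorization problem of birational geometry. Once there are corners of codimension three, a modification need not be a composite of blowups of corners. Oda \cite{Oda} conjectured, in the language of fans, that two smooth fans with the same support nevertheless have a common iterated smooth star subdivision. This is called \emph{strong factorization}. The weak form, which allows blowups and blowdowns in any order, is a theorem of Morelli \cite{Mor} and W{\l}odarczyk \cite{Wlo}. Karu \cite{Karu} proved the strong form along a valuation. Adiprasito and Pak \cite{AP} proved it in all dimensions when blowups with arbitrary weights are allowed. Without weights, Tschinkel and Zhang \cite{TZ} have recently proved it in dimension three, and to our knowledge it is open in all higher dimensions.

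Differential geometry has an operation with no algebraic counterpart. The \emph{logarithmic blowup} $X_{\log}$ of Hassell, Mazzeo, and Melrose \cite{HMM} has the same points as $X$, but each boundary coordinate $x$ is replaced by $1/\log(1/x)$. It involves no choices. In gluing problems it amounts to taking the reciprocal of the neck length as a coordinate, as in \cite{FOOO}. We show that after this one operation, strong factorization holds in every dimension without weights (Theorem~\ref{thm:strong}): \emph{if two manifolds with corners $X$ and $Y$ have a common modification, then $X_{\log}$ and $Y_{\log}$ have a common iterated ordinary blowup}. The identification of the interiors is exactly the given one, the centers lie in the boundary, and at most $2n-2$ steps are needed on each side if the corners have codimension at most $n$.

This comes from a more precise statement about singular spaces. To each log smooth space $X$ we attach a manifold with corners $\wh{X}$, its \emph{logarithmic resolution}. Every morphism $f$ lifts to a morphism $\wh{f}$ (Theorem~\ref{thm:functor}), a property which no resolution by subdivisions can have (\S\ref{section:scholium}). Our main result, Theorem~\ref{thm:factorization}, is that \emph{if $f$ is any modification, then $\wh{f}$ is itself a canonical composite of ordinary blowups}. No blowdowns are needed, and $f$ need not be projective. We also show that if $f$ is log smooth and equidimensional, then $\wh{f}$ has the semistable local form of Abramovich and Karu \cite{AK} (Theorem~\ref{thm:semistable}).

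We do not prove Oda's conjecture itself. Our factorization uses the logarithmic smooth structure, and its centers are in general not corners.

The constructions have several antecedents. When $X$ already has ordinary corners, $\wh{X}$ is the total boundary blowup of $X_{\log}$. That space, and the lifting of $b$-maps and $b$-fibrations to it, are due to \cite{HMM}. The idea of adjoining the ratios of logarithms to an arbitrary log space underlies the \emph{space of ratios} of Kato, Nakayama, and Usui \cite{KNU}; related compactifications appear in \cite{AN, FP}. For arrangements of linear subspaces, the spaces of \S\ref{section:vectorspaces} are the many body compactifications of \cite{Kot2, AMN}, which are real analogues of the wonderful models of \cite{DP}. The new step is Theorem~\ref{thm:addingcones}. It treats systems of polyhedral cones, and shows that one may insert cones \emph{inside} cones which have already been blown up, each insertion being an ordinary blowup. In \S\ref{section:resolution} we characterize these spaces by their functions, so that they glue over any log smooth space, and in \S\ref{section:factorization} we deduce the factorization theorems. None of the factorization results mentioned above is used.

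\setcounter{tocdepth}{2}
\tableofcontents

\section{Compactifications of vector spaces} \label{section:vectorspaces}

This section contains the local part of the argument. It uses only convex geometry in a finite-dimensional Euclidean space $V$. No lattice is involved.

\subsection{Ordinary blowups}

All spaces in this paper are Hausdorff. A point of a manifold with corners $Z$ has \emph{depth} $k$ if it is the origin of a chart modelled on $\RR_+^k \times \RR^m$, where $\RR_+ = [0,\infty)$. The \emph{interior} $Z^\circ$ is the set of points of depth zero. A \emph{unit} is a smooth positive function.

A closed subset $C \subseteq Z$ is a \emph{center} if near each of its points there are coordinates $(t,u) \in \RR_+^k \times \RR^m$ in which
\[ C = \{ t_1 = \cdots = t_a = 0, \ u_1 = \cdots = u_b = 0 \}, \qquad a \geq 1, \quad a+b \geq 2. \]
Thus $C$ is a boundary p-submanifold in Melrose's terminology. It may be empty or disconnected. The \emph{ordinary blowup} $[Z;C] \to Z$ is obtained by passing to polar coordinates in these $a+b$ variables \cite{Mel}. It depends only on $C$, is proper, and is a diffeomorphism on interiors.

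\subsection{Flag coordinates}

Consider a flag
\[ 0 = V_0 \subsetneq V_1 \subsetneq \cdots \subsetneq V_k \subseteq V_{k+1} = V, \]
and put $W_a := V_a \cap V_{a-1}^\perp$. Write $L \in V$ as $L_1 + \cdots + L_k + y$ with $L_a \in W_a$ and $y \in W_{k+1}$. Where $L_1, \dots, L_k$ are nonzero, set
\[ R_a := |L_a|, \qquad R_{k+1} := 1, \qquad \xi_a := L_a/R_a, \qquad t_a := R_{a+1}/R_a \qquad (1 \leq a \leq k). \]
Then $1/R_a = t_a \cdots t_k$. The \emph{flag coordinates} $(\xi,y,t)$ identify this open subset of $V$ with the interior of
\[ B(V_\bullet) := S(W_1) \times \cdots \times S(W_k) \times W_{k+1} \times \RR_+^k, \]
where $S(W)$ is the unit sphere of $W$. A linear form $f$ vanishing on $V_{b-1}$, with $b \leq k$, is given in these coordinates by
\begin{equation} \label{formexpansion}
f(L) = R_b \bigl( f(\xi_b) + t_b f(\xi_{b+1}) + \cdots + t_b \cdots t_k f(y) \bigr).
\end{equation}

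\subsection{Cone systems}

\begin{defn}
A \emph{cone system} is a finite set $\G$ of closed convex polyhedral cones in $V$ which contains $\{0\}$ and $V$ and is closed under taking intersections and faces.
\end{defn}

Say that a list of vectors $\e = (e_1, \dots, e_a)$ \emph{enters} a polyhedral cone $\delta$ if
\[ e_1 + \epsilon e_2 + \cdots + \epsilon^{a-1} e_a \in \delta \]
for all small $\epsilon > 0$. Equivalently, for each linear form $f$ which is nonnegative on $\delta$, the first nonzero number among $f(e_1), \dots, f(e_a)$, if there is one, is positive. It suffices to test this on a finite set of forms defining $\delta$.

Let $\gamma(\e)$ be the smallest member of $\G$ which $\e$ enters. The criterion by forms shows that the span of $\gamma(\e)$ contains every $e_b$, and that $\gamma(\e') \subseteq \gamma(\e)$ for every initial segment $\e'$ of $\e$. Since $\G$ is closed under taking faces, we also have
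\begin{equation} \label{minimality}
f|_{\gamma(\e)} \geq 0 \ \text{ and } \ f(e_1) = \cdots = f(e_a) = 0 \quad \Longrightarrow \quad f|_{\gamma(\e)} = 0.
\end{equation}

\begin{defn} \label{defn:point}
A \emph{$\G$-point} is a tuple $z = (e_1, \dots, e_k ; y_0)$, $k \geq 0$, with the following property. Put $\gamma_a := \gamma(e_1, \dots, e_a)$ and $\gamma_0 := \{0\}$, and let $V_a$ be the span of $\gamma_a$. Then each $e_a$ is a unit vector orthogonal to $V_{a-1}$, and $y_0$ is orthogonal to $V_k$.
\end{defn}

We call $V_\bullet$ the \emph{flag of $z$}, and we identify $z$ with the point $\xi = e$, $y = y_0$, $t = 0$ of $B(V_\bullet)$. A sequence in $V$ \emph{tends to $z$} if it converges to this point in $B(V_\bullet)$.

\begin{lem} \label{lem:sequences}
Every sequence in $V$ has a subsequence which tends to a $\G$-point. No sequence tends to two different $\G$-points.
\end{lem}

\begin{proof}
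Let $\Pi_a$ be the orthogonal projection onto $V_{a-1}^\perp$. A sequence of vectors $L$ tends to $z$ if and only if
\[ |\Pi_a L| \to \infty, \quad \Pi_a L / |\Pi_a L| \to e_a \quad (a \leq k), \qquad \Pi_{k+1} L \to y_0. \]
As $\Pi_a$ depends only on $e_1, \dots, e_{a-1}$, the sequence determines the entries of $z$ one after another. For existence, suppose $e_1, \dots, e_{a-1}$ have been found. After passing to a subsequence, either $\Pi_a L$ converges, and we stop, or it goes to infinity with a limiting direction $e_a$. The dimension of $V_a$ increases at each step, so the process stops.
\end{proof}

\begin{lem} \label{lem:forms}
Let $z$ be a $\G$-point as above and let $a \leq k$.
\begin{enumerate}
\item \label{forms1} If $f$ is nonnegative and not identically zero on $\gamma_a$, then $f|_{V_{b-1}} = 0$ and $f(e_b) > 0$ for some $b \leq a$.
\item \label{forms2} Suppose $\delta \in \G$ does not contain $\gamma_a$. Then any finite set of forms defining $\delta$ contains an $f$ with $f|_{V_{b-1}} = 0$ and $f(e_b) < 0$ for some $b \leq a$.
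\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{forms1}, take the least $b$ with $f|_{V_b} \neq 0$. Then $f(e_b) \geq 0$ because $(e_1, \dots, e_b)$ enters $\gamma_b$, and $f(e_b) \neq 0$ by \eqref{minimality}.

For \eqref{forms2}, take the least $b$ with $\gamma_b \not\subseteq \delta$. The list $(e_1, \dots, e_{b-1})$ enters $\delta$, and $(e_1, \dots, e_b)$ does not. So one of the defining forms vanishes on $e_1, \dots, e_{b-1}$ and is negative on $e_b$. It vanishes on $V_{b-1}$ by \eqref{minimality}.
\end{proof}

\begin{lem} \label{lem:stability}
Let $z$ be a $\G$-point and let $1 \leq a \leq k$. For sufficiently small $\epsilon > 0$, consider a vector $v = r_1 v_1 + \cdots + r_a v_a$ with
\[ r_b > 0, \qquad r_{b+1} < \epsilon r_b, \qquad |v_b - e_b| < \epsilon, \qquad v_b \in V_b \ \text{ for } b < a. \]
Then $\gamma(v) \supseteq \gamma_a$, with equality if $v_a \in V_a$.
\end{lem}

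\begin{proof}
If $f$ vanishes on $V_{b-1}$, then $f(v) = r_b(f(e_b) + O(\epsilon))$. By Lemma~\ref{lem:forms}\eqref{forms2}, $v$ therefore lies in none of the finitely many $\delta \in \G$ which fail to contain $\gamma_a$. If $v_a \in V_a$, then Lemma~\ref{lem:forms}\eqref{forms1} shows that $v$ satisfies each of the finitely many inequalities defining $\gamma_a$.
\end{proof}

\subsection{Models}

\begin{defn}
A \emph{model} for $\G$ is a compact manifold with corners $Z$ with interior $V$ which has the following property. For every point of $Z$ there is a $\G$-point $z$ such that the identity of $V$ extends to a diffeomorphism from a neighborhood of the given point onto a neighborhood of $z$ in $B(V_\bullet)$, taking the one point to the other.
\end{defn}

By Lemma~\ref{lem:sequences}, $z$ is determined by the point. Distinct points give distinct $\G$-points because $Z$ is Hausdorff, and every $\G$-point occurs because $Z$ is compact. So the points and charts of $Z$ are prescribed by $\G$, and a model is unique up to a unique diffeomorphism extending the identity of $V$. We denote it by $Z(\G)$. The point $(e_1, \dots, e_k; y_0)$ has depth $k$. In particular the points of depth one are the $(e;y_0)$, and $(e;y_0)$ is the limit of $y_0 + se$ as $s \to \infty$.

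\begin{example} \label{example:radial}
The cone system $\{ \{0\}, V \}$ has a model, namely the ball obtained by adding a sphere at infinity with coordinates $L/|L|$ and $1/|L|$.
\end{example}

\subsection{Adding cones}

For a second cone system $\G'$ we write $\gamma'(\e)$ in place of $\gamma(\e)$. The next theorem places no restriction on the dimensions of the cones already in $\G$.

\begin{thm} \label{thm:addingcones}
Let $\G \subseteq \G'$ be cone systems such that all members of $\G' \setminus \G$ have the same dimension $j$. Suppose $\G$ has a model $Z$. Let $C \subseteq Z$ be the closure of
\[ C^\circ := \{ (e;y_0) \in Z : \dim \gamma'(e) < \dim \gamma(e) \}. \]
Then $C$ is a center, and $[Z;C]$ is a model for $\G'$.
\end{thm}

\begin{proof}
Fix $z = (e_1, \dots, e_k; y_0) \in Z$ and work in its flag coordinates. Put $\gamma'_a := \gamma'(e_1, \dots, e_a) \subseteq \gamma_a$. Let $i$ be the least index with $\dim \gamma_i' < \dim \gamma_i$, and set $i = \infty$ if there is none. If $i = \infty$, then $z$ is also a $\G'$-point, with the same flag. If $i$ is finite, then $\rho := \gamma_i'$ is not in $\G$, so its span $U$ has dimension $j$. We then have
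\[ V_{i-1} \subsetneq U \subsetneq V_i, \qquad e_i \in U, \]
and $(e_1, \dots, e_i; 0)$ is a $\G'$-point with flag $V_1, \dots, V_{i-1}, U$.

\medskip
\noindent {\bf Step 1:} \emph{Near $z$, the set $C$ is empty if $i = \infty$, and otherwise}
\begin{equation} \label{centerequation}
C = \{ t_i = 0, \ \xi_i \in U \}.
\end{equation}

At a nearby point $(e;y)$ of depth one, exactly one coordinate $t_a$ vanishes. Since $e$ is the limit of $L/|L|$ at that point, it is a positive multiple of
\[ v = \xi_1 + t_1 \xi_2 + \cdots + t_1 \cdots t_{a-1} \xi_a. \]
Lemma~\ref{lem:stability} gives $\gamma(v) = \gamma_a$. If $a < i$, the same lemma for $\G'$ gives $\gamma'(v) = \gamma_a'$, so the point is not in $C^\circ$.

Suppose $a \geq i$. Apply the lemma to the $\G'$-point $(e_1, \dots, e_i;0)$, collecting the last terms of $v$ into $v_i = \xi_i + t_i \xi_{i+1} + \cdots$. We find that $\gamma'(v) \supseteq \rho$, with equality if $v \in U$. So the point is in $C^\circ$ if $v \in U$. Conversely, if it is in $C^\circ$, then $\gamma'(v) \notin \G$. Hence $\gamma'(v)$ has dimension $j$, so it spans $U$, and $v \in U$. Finally, $v \in U$ if and only if $a = i$ and $\xi_i \in U$. Taking closures gives \eqref{centerequation}.

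This shows that $C$ is a center, and that the points outside $C$ already have the required charts. The blowup is compact, so it remains to treat the points lying over $z$ when $i$ is finite.

\medskip
\noindent {\bf Step 2:} \emph{Coordinates on the blowup.}

Write $L_i = L' + L''$ with $L' \in U$ and $L'' \in W'' := V_i \cap U^\perp$. Near $z$ the quotient $|L'|/R_i$ is a unit depending only on $\xi_i$. We may therefore replace the coordinates $t_{i-1}, \xi_i, t_i$ by
\[ |L'|/R_{i-1}, \qquad L'/|L'|, \qquad u := L''/|L'|, \qquad s := R_{i+1}/|L'|, \]
omitting the first when $i = 1$. Now $C = \{ u = 0, \ s = 0 \}$, and the points over $z$ are the rays in $W'' \times \RR_+$. There are two kinds.

(A) The ray through $(\eta,0)$, where $|\eta| = 1$. Near it we obtain coordinates on the blowup by replacing $(u,s)$ with
\[ |u| = |L''|/|L'|, \qquad u/|u| = L''/|L''|, \qquad s/|u| = R_{i+1}/|L''|. \]
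These are the flag coordinates for the flag obtained by inserting $U$ before $V_i$. The point in question is
\[ z' = (e_1, \dots, e_i, \eta, e_{i+1}, \dots, e_k ; y_0). \]

(B) The ray through $(w_0,1)$, where $w_0 \in W''$. Near it we replace $u$ with $w := u/s = L''/R_{i+1}$. Consider the flag obtained by replacing $V_i$ with $U$. If $i = k$, our coordinates are exactly its flag coordinates, with $w + y$ in place of $y$, and the point is
\[ z' = (e_1, \dots, e_k ; w_0 + y_0). \]
If $i < k$, the $(i+1)$st component of $L$ for the new flag is $R_{i+1}(w + \xi_{i+1})$. With $c(w) := (1+|w|^2)^{1/2}$, the new flag coordinates are obtained from ours by replacing $w, \xi_{i+1}, s, t_{i+1}$ with
\[ (w + \xi_{i+1})/c(w), \qquad c(w) s, \qquad t_{i+1}/c(w). \]
This is a smooth change of coordinates, since the first expression embeds $W'' \times S(W_{i+1})$ as an open subset of $S(W'' \oplus W_{i+1})$. The point is
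\[ z' = \bigl( e_1, \dots, e_i, (w_0 + e_{i+1})/c(w_0), e_{i+2}, \dots, e_k ; y_0 \bigr). \]

\medskip
\noindent {\bf Step 3:} \emph{In each case $z'$ is a $\G'$-point with the stated flag.}

The orthogonality conditions are clear from the flags, and the first $i$ subspaces have already been checked. Let $\e$ be an initial segment of length greater than $i$ of the list of unit vectors in $z'$. Then $\gamma'(\e)$ contains $\rho$, and its span contains a vector outside $U$. Its dimension thus exceeds $j$, so it belongs to $\G$ and equals $\gamma(\e)$.

A cone $\delta \in \G$ entered by a list beginning with $e_1, \dots, e_i$ contains $\gamma_i$. By Lemma~\ref{lem:forms}\eqref{forms1}, a form nonnegative on such a $\delta$ either vanishes on $V_i$ or takes its first nonzero value among $e_1, \dots, e_i$. So whether the list enters $\delta$ depends only on its later terms modulo $V_i$. Since $\eta, w_0 \in V_i$, the cones $\gamma(\e)$ are successively $\gamma_i, \gamma_{i+1}, \dots, \gamma_k$ in case (A), and $\gamma_{i+1}, \dots, \gamma_k$ in case (B). Their spans are the remaining members of the stated flags.
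\end{proof}

\begin{cor} \label{cor:tower}
Every cone system has a model. For any cone systems $\G \subseteq \G'$, put
\[ \G_j := \G \cup \{ \delta \in \G' : \dim \delta \leq j \}. \]
Then the identity of $V$ extends to a sequence of ordinary blowups
\[ Z(\G') = Z(\G_{\dim V}) \to \cdots \to Z(\G_1) \to Z(\G_0) = Z(\G). \]
The center in $Z(\G_{j-1})$ is the image of the closure of
\[ \{ (e;y_0) \in Z(\G') : \dim \gamma'(e) = j < \dim \gamma(e) \}. \]
\end{cor}

\begin{proof}
Taking faces and intersections does not raise dimension, so each $\G_j$ is a cone system. If $\G$ has a model, Theorem~\ref{thm:addingcones} now gives the sequence. Starting from Example~\ref{example:radial}, we see that models always exist.

The smallest member of $\G_j$ containing $e$ is $\gamma'(e)$ if $\dim \gamma'(e) \leq j$, and is $\gamma(e)$ otherwise. So its dimension drops at step $j$ exactly when $\dim \gamma'(e) = j < \dim \gamma(e)$. In every model, the points $(e;\ast)$ are the limits of the rays with direction $e$. Hence the displayed set maps onto the set $C^\circ$ of step $j$. By compactness its closure maps onto $C$.
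\end{proof}

\section{Logarithmic resolution} \label{section:resolution}

We now pass from vector spaces to log smooth spaces. Rather than glue flag coordinates by hand, we describe the result by the functions it carries. This also gives functoriality.

\subsection{Log smooth spaces} \label{section:logsmooth}

We use the category of positive log differentiable spaces of \cite[\S6]{GM}, and call its log smooth objects simply \emph{log smooth spaces}. By \cite[\S6.5]{GM}, such a space $X$ is locally an open subspace of $\RR_+(P) \times \RR^m$ for a fine monoid $P$. Here $\RR_+(P) = \Hom(P,\RR_+)$, and a map of differentiable spaces $Z \to \RR_+(P)$ is a homomorphism from $P$ to the multiplicative monoid of nonnegative functions on $Z$ \cite[\S2.7]{GM}. We write $x_p$ for the function on $\RR_+(P)$ given by $p \in P$. The structure map $\alpha$ sends a local section of the log structure $\M_X$ to a function which is locally a unit times some $x_p$. On a manifold with corners, $\M_X$ is generated by the units and the boundary coordinates.

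Let $\rk_X(x)$ be the rank of $\ov{\M}_{X,x}^{\rm gp}$. The locus $X^\circ$ where the log structure is trivial is a dense open submanifold, and every morphism $X \to Y$ takes $X^\circ$ into $Y^\circ$.

For a fine monoid $P$ we put
\[ V := \Hom(P^{\rm gp},\RR), \qquad \sigma := \{ L \in V : p(L) \geq 0 \text{ for all } p \in P \}, \]
regarding elements of $P$ as linear forms on $V$. We choose any inner product on $V$. The formula $x_p = e^{-p(L)}$ identifies $V$ with $\RR_+(P)^\circ$. By duality for polyhedral cones, each face $\tau$ of $\sigma$ is cut out by an element of $P$, and the elements of $P$ vanishing on $\tau$ span the space of all forms vanishing on $\tau$. It follows that, for $e \in \sigma$, the rank at the point $\lim_{s \to \infty} (y_0 + se)$ of $\RR_+(P)$ is the dimension of the smallest face of $\sigma$ containing $e$.

\subsection{Ratios}

For sections $m, m'$ of $\M_X$ over an open set $U$, define functions on $U^\circ$ by
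\[ \ell(m) := \log \left( 1 + \frac{1}{\alpha(m)} \right) > 0, \qquad r(m,m') := \frac{\ell(m)}{\ell(m) + \ell(m')}. \]
We call $r(m,m')$ a \emph{ratio}. A \emph{basic function} is a ratio or a local section of $\O_X$.

\begin{defn} \label{defn:resolution}
Let $Z$ be a manifold with corners. A map of differentiable spaces $g : Z \to X$ is \emph{admissible} if $g(Z^\circ) \subseteq X^\circ$ and the pullback of every ratio on an open set $U$ extends smoothly to $g^{-1}(U)$. An admissible map is a \emph{logarithmic resolution} if in addition:
\begin{enumerate}
\item $g$ is proper and restricts to a diffeomorphism $Z^\circ \to X^\circ$.
\item \label{generate} Each point of $Z$ has local coordinates which are smooth functions of the pullbacks of finitely many basic functions.
\item \label{separate} The pullbacks of basic functions separate the points of each fiber of $g$.
\end{enumerate}
\end{defn}

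\begin{lem} \label{lem:lifting}
If $\pi : Z \to X$ is a logarithmic resolution and $g : Z' \to X$ is admissible, then $\pi^{-1} g : (Z')^\circ \to Z^\circ$ extends uniquely to a smooth map $Z' \to Z$.
\end{lem}

\begin{proof}
Take a sequence in $(Z')^\circ$ converging to $z' \in Z'$. Since $\pi$ is proper, its image in $Z$ is relatively compact. Any accumulation point lies over $g(z')$, and each basic function takes the same value there as at $z'$. By \eqref{separate}, there is just one such point. So the map has a limit at every point of $Z'$ and extends continuously. The extension is smooth by \eqref{generate}, because basic functions are smooth on $Z'$.
\end{proof}

In particular, a logarithmic resolution is unique up to a unique diffeomorphism. The definition is local on $X$, so existence is a local question.

\subsection{The toric case}

Let $P$, $V$, $\sigma$ be as in \S\ref{section:logsmooth}, and let $\G_\sigma$ be the cone system consisting of $V$ and the faces of $\sigma$. For any cone system $\G$ containing $\sigma$, put
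\[ Z(\G)_\sigma := \{ (e_1, \dots, e_k; y_0) \in Z(\G) : \gamma_k \subseteq \sigma \}. \]

\begin{lem} \label{lem:proper}
The set $Z(\G)_\sigma$ is the open subset of $Z(\G)$ on which every $x_p$ is locally bounded. The identity of $V$ extends to a proper map of differentiable spaces $Z(\G)_\sigma \to \RR_+(P)$.
\end{lem}

\begin{proof}
Let $z \in Z(\G)_\sigma$ and $p \in P$. By Lemma~\ref{lem:forms}\eqref{forms1} and \eqref{formexpansion}, near $z$ we have either
\begin{equation} \label{dichotomy}
p(L) = p(y) \qquad \text{or} \qquad p(L) = u R_b \ \text{ with $u$ a unit and $b \leq k$}.
\end{equation}
In both cases $x_p$ is smooth near $z$. In the second case this is because $x_p$ is the composite of $t_b \cdots t_k / u$ with the smooth function $s \mapsto e^{-1/s}$ on $\RR_+$.

Let $p_1, \dots, p_N$ generate $P$. If $z \notin Z(\G)_\sigma$, then Lemma~\ref{lem:forms}\eqref{forms2} and \eqref{formexpansion} show that some $x_{p_i}$ tends to infinity at $z$. Hence $(1 + \sum_i x_{p_i})^{-1}$ extends continuously to the compact space $Z(\G)$, and it is nonzero exactly on $Z(\G)_\sigma$. The lemma follows.
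\end{proof}

\begin{prop} \label{prop:toric}
The map $Z(\G_\sigma)_\sigma \times \RR^m \to \RR_+(P) \times \RR^m$ is a logarithmic resolution. Near a point of depth $k$, each function $\ell(m)$ is a unit times $R_b$ for some $b \in \{1, \dots, k+1\}$, and every such $b$ occurs.
\end{prop}

\begin{proof}
The Euclidean factor plays no role, and we suppress it. Fix a point $z$. Write $\alpha(m) = g x_p$ with $g$ a unit. Then
\begin{equation} \label{ellformula}
\ell(m) = p(L) - \log g + \log(1 + \alpha(m)).
\end{equation}
In the first case of \eqref{dichotomy}, $\alpha(m)$ is positive at $z$, so $\ell(m)$ is a unit. In the second case, $\ell(m)$ is a unit times $R_b$, since $1/R_b$ is smooth and vanishes at $z$. For $b \leq b'$ and units $u,u'$, the function
\[ \frac{u R_b}{u R_b + u' R_{b'}} = \frac{u}{u + u' t_b \cdots t_{b'-1}} \]
is smooth. So the map is admissible. It is proper by Lemma~\ref{lem:proper}.

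The cones $\gamma_b$ of $z$ are faces of $\sigma$. Let $F_b \subseteq P$ be the set of elements vanishing on $V_{b-1}$. It spans the space of all forms vanishing on $V_{b-1}$. For $b \leq k$ choose $p_b \in F_b \setminus F_{b+1}$, and put $p_{k+1} := 0$. Then $\ell_b := \ell(x_{p_b})$ is a unit times $R_b$, and $\ell_{k+1} = \log 2$.

Let $\A$ be the ring of germs at $z$ of smooth functions of finitely many basic functions. For $p \in F_b$ the quotient $\ell(x_p)/\ell_b$ is bounded near $z$. It equals $r/(1-r)$ for a ratio $r$, so it lies in $\A$. In particular $1/\ell_b$ and $\ell_{b+1}/\ell_b$ lie in $\A$, and so does
\[ \frac{p(L)}{\ell_b} = \frac{\ell(x_p)}{\ell_b} - \frac{\log(1+x_p)}{\ell_b} \qquad (p \in F_b). \]
Taking linear combinations, we see that $\A$ contains the components of $L_b/\ell_b$ for $b \leq k$, and those of $y$. The vector $L_b/\ell_b$ is nonzero at $z$. So $\A$ contains its length $R_b/\ell_b$, the components of its direction $\xi_b$, and
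\[ t_b = \frac{R_{b+1}}{\ell_{b+1}} \cdot \frac{\ell_{b+1}}{\ell_b} \cdot \frac{\ell_b}{R_b}. \]
This proves condition \eqref{generate} of Definition~\ref{defn:resolution}.

The identities just used hold on all of $V$. They therefore express the flag coordinates of $L$ as a fixed smooth function of a finite tuple $h(L)$ of basic functions for \emph{every} $L \in V$ such that $h(L)$ is close to $h(z)$. If $h(z') = h(z)$, a sequence in $V$ converging to $z'$ thus tends to $z$, and $z' = z$. This proves condition \eqref{separate}.
\end{proof}

\subsection{Functoriality}

\begin{thm} \label{thm:functor}
Every log smooth space $X$ has a logarithmic resolution $\pi_X : \wh{X} \to X$. Every morphism $f : X \to Y$ of log smooth spaces lifts uniquely to a morphism of manifolds with corners $\wh{f} : \wh{X} \to \wh{Y}$, that is, to an interior $b$-map. Thus $X \mapsto \wh{X}$ is a functor.
\end{thm}

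\begin{proof}
The local resolutions of Proposition~\ref{prop:toric} glue by uniqueness. Ratios on $Y$ pull back to ratios on $X$, so $f \pi_X$ is admissible, and Lemma~\ref{lem:lifting} gives a smooth lift $\wh{f}$.

Let $z \in \wh{X}$ have depth $k$, and use primes for the flag coordinates at $\wh{f}(z)$. By Proposition~\ref{prop:toric}, each $R'_b$ is a unit times some $\ell(m)$. Applying the proposition on $X$, we find indices $c(b)$, with $c(k'+1) = k+1$, such that
\begin{equation} \label{pullbackR}
\wh{f}^* R_b' = \text{unit} \cdot R_{c(b)}.
\end{equation}
Since $t_b' = R_{b+1}'/R_b'$ vanishes at $\wh{f}(z)$, we must have $c(b) < c(b+1)$, and
\begin{equation} \label{pullbackt}
\wh{f}^* t_b' = \text{unit} \cdot t_{c(b)} \cdots t_{c(b+1)-1}.
\end{equation}
So $\wh{f}$ is an interior $b$-map.
\end{proof}

\begin{rem}
Let $X_1 \to S$ and $X_2 \to S$ be morphisms of log smooth spaces, the first of them log smooth. Their fine fibered product $F$ is log smooth \cite[\S6.5]{GM}. Theorem~\ref{thm:functor} resolves $F$ without any choice of subdivision, and every compatible pair of morphisms $T \to X_i$ from a log smooth space induces $\wh{T} \to \wh{F}$. In \cite[Theorem~C]{KM}, by comparison, the blowup of $T$ needed to obtain such a map depends on the pair of morphisms.
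\end{rem}

\subsection{Manifolds with corners} \label{section:corners}

Let $X$ be a manifold with corners. The logarithmic blowup $X_{\log}$ is defined by replacing each boundary coordinate $x$ in each chart with $\lambda := 1/\ell(x)$. The inverse substitution $x = 1/(e^{1/\lambda}-1)$ is smooth. If $x'$ is a unit times $x$, then $\ell(x') = \ell(x) + h$ with $h$ smooth, so $\lambda' = \lambda/(1+\lambda h)$. The new charts are therefore compatible, and the identity $X_{\log} \to X$ is smooth. The same computation shows that $1/\log(1/x)$ may be used instead of $\lambda$ near $x=0$.

Suppose all points have depth at most $n$. The \emph{total boundary blowup} is the sequence of $n-1$ ordinary blowups whose centers are the closures of the lifts of the loci of depth $n, n-1, \dots, 2$, in that order. Over $\RR_+^k$, with coordinates $\lambda_1, \dots, \lambda_k$, it corresponds to the barycentric subdivision. It is covered by the chart $\RR_+^k$ with coordinates
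\begin{equation} \label{barycentric}
s_a = \lambda_a/\lambda_{a+1} \qquad (1 \leq a \leq k, \ \lambda_{k+1} := 1)
\end{equation}
and the charts obtained from it by permuting the $\lambda_a$; see \cite{HMM} and \cite[\S7]{KM}.

\begin{prop} \label{prop:corners}
If $X$ is a manifold with corners, then $\wh{X}$ is the total boundary blowup of $X_{\log}$.
\end{prop}

\begin{proof}
We check Definition~\ref{defn:resolution} at a point of the chart \eqref{barycentric} lying over the origin. If $\alpha(m)$ is a unit times $\prod_a x_a^{p_a}$, then $\ell(m) - \sum_a p_a/\lambda_a$ is smooth. So $\ell(m)$ is a unit times $1/\lambda_b$, where $b$ is the least index with $p_b > 0$, or $b = k+1$ if there is none. Admissibility follows as in Proposition~\ref{prop:toric}. Each $s_a$ is a constant multiple of $r/(1-r)$ for a ratio $r$, which gives \eqref{generate}. If the basic functions take the same values at a second point, then the coordinates of this chart converge to those of the first point along any interior sequence approaching the second. This gives \eqref{separate}.
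\end{proof}

\subsection{Semistability}

Let $f : X \to Y$ be a log smooth morphism of log smooth spaces. By \cite[\S6.5]{GM}, it is locally a restriction of
\[ \RR_+(P) \times \RR^{l+m} \to \RR_+(Q) \times \RR^l, \]
the product of a projection and the map induced by an injection $Q \to P$. Let $\phi : V \to V'$ be the dual surjection, and let $\sigma, \sigma'$ be the cones of $P, Q$. We call $f$ \emph{equidimensional} if near every point these charts can be chosen so that $\phi$ maps each face of $\sigma$ onto a face of $\sigma'$.

\begin{thm} \label{thm:semistable}
If $f$ is log smooth and equidimensional, then near every point of $\wh{X}$ there are coordinates in which $\wh{f}$ is given by
\[ t_b' = t_{c(b)} \cdots t_{c(b+1)-1}, \qquad u_i' = u_i, \]
for an increasing sequence of indices $c(b)$. Here $t,t'$ are the boundary coordinates and $u,u'$ the remaining ones.
\end{thm}

\begin{proof}
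We keep the notation of \eqref{pullbackR} and again suppress the Euclidean factors. We first claim that $V_b' \subseteq \phi(V_{c(b)})$. For $b = k'+1$ this is the surjectivity of $\phi$. Suppose it fails for some $b \leq k'$, and put $c := c(b)$. Since $\phi(\gamma_c)$ is a face of $\sigma'$, some $q \in Q$ vanishes on it but not on $\gamma_b'$. By Lemma~\ref{lem:forms}\eqref{forms1} and \eqref{pullbackR}, $q(\phi L)/R_c$ is bounded below by a positive constant near $z$. But $q \phi$ vanishes on $V_c$, so this quotient tends to zero at $z$. This contradiction proves the claim.

Let $\partial_v$ be the constant vector field given by $v \in V$. Using polar coordinates in each $W_a$, one sees that the fields $R_a \partial_v$ with $v \in W_a$ and $a \leq k+1$ generate the module of vector fields on $B(V_\bullet)$ tangent to the boundary. This module also contains $R_a \partial_v$ for every $v \in V_a$, since $R_a/R_b$ is smooth for $b \leq a$. By the claim and \eqref{pullbackR}, each generator $R_b' \partial_{v'}$ on $\wh{Y}$ is the image of a unit times some $R_{c(b)} \partial_v$ with $v \in V_{c(b)}$. Hence $\wh{f}$ restricts to a submersion from the stratum $\{t=0\}$ to the stratum $\{t'=0\}$ near $z$. We may therefore include the $\wh{f}^* u_i'$ among the coordinates $u_i$. Finally, absorb the unit in \eqref{pullbackt} into $t_{c(b)}$.
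\end{proof}

\section{Factorization} \label{section:factorization}

It remains to recognize the lift of a modification as one of the maps in Corollary~\ref{cor:tower}, and to describe the centers without reference to charts.

\subsection{Modifications}

\begin{defn} \label{defn:modification}
A proper morphism $f : Y \to X$ of log smooth spaces is a \emph{modification} if it is a diffeomorphism on interiors and $X$ is covered by open sets $U \subseteq \RR_+(P) \times \RR^m$ with the following data:
\begin{enumerate}
\item A fan $\Sigma$ whose support is the cone $\sigma \subseteq V$ of $P$.
\item For each maximal $\tau \in \Sigma$, a homomorphism of fine monoids $P \to Q_\tau$ which induces an isomorphism $\Hom(Q_\tau^{\rm gp},\RR) \cong V$ taking the cone of $Q_\tau$ to $\tau$.
\item A cover of $f^{-1}(U)$ by open subspaces $Y_\tau$, with $Y_\tau$ isomorphic over $U$ to the preimage of $U$ in $\RR_+(Q_\tau) \times \RR^m$.
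\end{enumerate}
\end{defn}

The resolutions of \cite[\S10]{GM} and the generalized blowups of \cite{KM, Kot1} have this form by construction. The lattices of the $Q_\tau$ may differ from that of $P$, so weighted blowups and roots of boundary coordinates are included. By \cite[Theorem~A]{KM}, so is every proper $b$-map between manifolds with corners with embedded boundary hypersurfaces which is a diffeomorphism on interiors and has invertible $b$-differential.

In the situation of the definition, $\G' := \G_\sigma \cup \Sigma$ is a cone system, because a face of $\sigma$ meets each $\tau \in \Sigma$ in a face of $\tau$.

\begin{lem} \label{lem:localform}
Over $U$, the map $\wh{f}$ is the restriction of
\[ Z(\G')_\sigma \times \RR^m \to Z(\G_\sigma)_\sigma \times \RR^m. \]
\end{lem}

\begin{proof}
A list which enters $\sigma$ enters some maximal $\tau \in \Sigma$, since each linear form has constant sign on $e_1 + \epsilon e_2 + \cdots$ for small $\epsilon$. So the open sets $Z(\G')_\tau$ cover $Z(\G')_\sigma$. The members of $\G'$ contained in $\tau$ are exactly the faces of $\tau$. Hence $Z(\G')_\tau$ and $Z(\G_\tau)_\tau$ have the same points and the same charts. By Proposition~\ref{prop:toric}, the part of $Z(\G')_\tau \times \RR^m$ over $U$ is $\wh{Y}_\tau$.

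Thus the parts of $\wh{Y}$ and of $Z(\G')_\sigma \times \RR^m$ over $U$ are covered by open sets which correspond under diffeomorphisms extending the identity of $U^\circ$. Both spaces are Hausdorff with dense interior, so these diffeomorphisms, and their inverses, agree on overlaps.
\end{proof}

\subsection{Factorization of modifications}

Let $f : Y \to X$ be a modification. For $j \geq 1$, let $E_j \subseteq \wh{Y}$ be the closure of the set of points $w$ of depth one such that
\[ \rk_Y(\pi_Y(w)) = j < \rk_X(f \pi_Y(w)). \]

\begin{thm} \label{thm:factorization}
Let $f : Y \to X$ be a modification of log smooth spaces, and suppose $\rk_X \leq n$, where $n \geq 1$. Then $\wh{f}$ is a composite of ordinary blowups
\[ \wh{Y} = Z_{n-1} \to \cdots \to Z_1 \to Z_0 = \wh{X}, \qquad Z_j = [Z_{j-1};C_j], \]
where $C_j$ is the image of $E_j$ in $Z_{j-1}$. The sequence is compatible with restriction to open subsets of $X$, and every automorphism of $f$ lifts to it.
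\end{thm}

\begin{proof}
First work over an open set $U$ as in Definition~\ref{defn:modification}. Apply Corollary~\ref{cor:tower} to $\G_\sigma \subseteq \G'$. By Lemma~\ref{lem:proper}, $Z(\G')_\sigma$ is the full preimage of $Z(\G_\sigma)_\sigma$. Multiply the tower by $\RR^m$ and restrict it to the preimage of $U$. By Lemma~\ref{lem:localform}, this factors $\wh{f}$ over $U$ into ordinary blowups.

At a point $(e;y_0)$ of depth one, the ranks on $Y$ and on $X$ are $\dim \gamma'(e)$ and $\dim \gamma(e)$, by the last sentence of \S\ref{section:logsmooth}. So the $j$th center of Corollary~\ref{cor:tower} is the image of $E_j$. It is empty for $j \geq n$.

Now compare the towers over two such open sets on their intersection. They start from the same space. Suppose they agree at stage $j-1$. The maps from $\wh{Y}$ to that stage then agree, since they agree on the dense interior. So the next centers agree, being the image of $E_j$, and the towers agree at stage $j$. All these identifications extend the identity of the interior, so they satisfy the cocycle condition, and the towers glue. The same induction lifts automorphisms.
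\end{proof}

\begin{example}
Let $X = \{ x_1 x_2 = x_3 x_4 \} \subseteq \RR_+^4$, so that $\sigma$ is the cone over a square. Then $\wh{X}$ has nine boundary hypersurfaces, one for each nonzero face of $\sigma$. The one over the vertex of $X$ is an octagon. The two diagonals of the square define the two small resolutions $X_\pm \to X$. They also define two arcs crossing the octagon, and $\wh{X}_\pm$ is the ordinary blowup of $\wh{X}$ along the corresponding arc.
\end{example}

\subsection{Strong factorization}

\begin{thm} \label{thm:strong}
Let $X$ and $Y$ be manifolds with corners whose points have depth at most $n$, where $n \geq 1$. Let $X \leftarrow W \to Y$ be modifications. Then each of the maps
\[ X_{\log} \longleftarrow \wh{W} \longrightarrow Y_{\log} \]
is a composite of at most $2n-2$ ordinary blowups. On interiors these are the given maps.
\end{thm}

\begin{proof}
The map $\wh{W} \to \wh{X}$ is a composite of $n-1$ ordinary blowups by Theorem~\ref{thm:factorization}, and so is $\wh{X} \to X_{\log}$ by Proposition~\ref{prop:corners}. The same holds for $Y$.
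\end{proof}

The theorem applies, for example, to the nonnegative parts or the Kato--Nakayama spaces \cite[\S6.8]{GM} of two smooth toric varieties whose fans have the same support. One obtains $W$ from any common refinement, smooth or not.

The original smooth structures can be kept, at the cost of changing the map arbitrarily close to the boundary.

\begin{cor}
In Theorem~\ref{thm:strong}, suppose $X$ and $Y$ are compact with embedded boundary hypersurfaces. Let $\varphi : X^\circ \to Y^\circ$ be the induced diffeomorphism, and let $K \subseteq X^\circ$ be compact. Then there are sequences of at most $2n-2$ ordinary blowups $X' \to X$ and $Y' \to Y$, and a diffeomorphism $X' \to Y'$ which agrees with $\varphi$ on $K$.
\end{cor}

\begin{proof}
It suffices to find a diffeomorphism $X \to X_{\log}$ which is the identity on $K$, and likewise for $Y$ and $\varphi(K)$. The substitution of \S\ref{section:corners} can be made along one boundary hypersurface $H$ at a time. Choose a collar $H \times [0,\epsilon)$ disjoint from $K$. The substitution changes only the smooth structure of the second factor at $0$. The two structures on $[0,\epsilon)$ are related by a diffeomorphism which is the identity near $\epsilon$. Extend it by the identity, and repeat for each $H$.
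\end{proof}

\subsection{Scholium} \label{section:scholium}

The map $\pi_X$ is smooth, but it is not a morphism of log spaces unless $X = X^\circ$: the functions $x_p$ vanish to infinite order wherever they vanish on $\wh{X}$. Theorem~\ref{thm:functor} has no analogue for resolutions by subdivision. Indeed, suppose we had chosen a subdivision of every rational cone in such a way that every integral linear map between cones takes cells into cells. Applying this to diagonal matrices shows that the quadrant is not subdivided. Mapping the quadrant to an arbitrary cone $\sigma$, we see that any two lattice points of $\sigma$ lie in a common cell. So $\sigma$ is not subdivided either, even if it is not simplicial.

The same infinite order of vanishing separates Theorem~\ref{thm:strong} from Oda's conjecture. In $X$, a ray in the interior of the cone of a corner records the orders of contact of a curve with the boundary hypersurfaces, and the number of corner blowups needed to reach it depends on those integers. In $\wh{X}$, the curves belonging to different rays already arrive at different points of a boundary hypersurface, and each can be reached by a single blowup. The lattice, which is the source of the difficulty in the algebraic problem, has then dropped out.

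\end{document}
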